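\documentclass[11pt,reqno]{amsart}
\usepackage[a4paper,margin=0.9in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T2A,T1]{fontenc}
\usepackage[colorlinks]{hyperref}
\DeclareSymbolFont{cyrillic}{T2A}{cmr}{m}{n}
\DeclareMathSymbol{\Sha}{\mathalpha}{cyrillic}{216}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{alphtheorem}{Theorem}
\renewcommand{\thealphtheorem}{\Alph{alphtheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\FF}{\mathbb F}
\newcommand{\OO}{\mathcal O}
\newcommand{\rH}{\mathrm H}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
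\newcommand{\tors}{\mathrm{tors}}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Lie}{Lie}

\begin{document}
\title[The index of genus one Calabi--Yau threefolds]{An explicit bound for the index of genus one fibered Calabi--Yau threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every genus one fibration of a Calabi--Yau threefold has a rational multisection of degree less than $2^{10^{16}}$. This makes effective the boundedness that follows from Gross's finiteness theorem, with no restriction on the base or on the singular fibers. The main step is a bound for the order of the Tate--Shafarevich group of an elliptic fibration over a projective space whose total space has no holomorphic two-forms. It is singly exponential in the degree of the Weierstrass equation and independent of the dimension. The proof uses the cohomology of the period lattice on a pencil of lines, the global invariant cycle theorem and real algebraic geometry.
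\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The generic fiber of a genus one fibration $f\colon X\to S$ is a torsor under an elliptic curve $E$ over $K=\CC(S)$. The \emph{index} of $f$ is the smallest degree of a rational multisection. It is controlled by the order of the class of this torsor in $\rH^1(K,E)$, and hence by a Tate--Shafarevich group. In this paper we bound the index explicitly when $X$ is a Calabi--Yau threefold.

It is useful to begin with K3 surfaces, where there is no bound. If $J\to\PP^1$ is an elliptic K3 surface with a section, its algebraic Tate--Shafarevich group is
\[
\Br(J)\simeq(\Q/\Z)^{22-\rho(J)},
\]
and the corresponding twists are K3 surfaces of arbitrarily large index. These twists come from the transcendental part of $\rH^2(J,\Z)$. For a Calabi--Yau threefold all of $\rH^2$ is algebraic, and only a finite group remains. Gross \cite{Gr94}, using his work with Dolgachev \cite{DG}, proved that genus one fibered Calabi--Yau threefolds over a rational base form finitely many families up to birational equivalence. In particular, their index is bounded.

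The proof gives no value for the bound. Finding explicit bounds for the invariants of these threefolds is a problem in geometry and also in F-theory, where the index is the order of a discrete gauge symmetry; see Grassi's survey \cite[\S5]{Gra23}. Our main result gives such a bound for the index.

\begin{alphtheorem}\emph{(=Theorem \ref{thm:CY})}\label{intro:CY}
Let $X$ be a projective threefold with canonical singularities such that $K_X\sim0$ and $\rH^1(X,\OO_X)=0$. Then every genus one fibration $f\colon X\to S$ has index less than $2^{10^{16}}$.
\end{alphtheorem}

The constant is enormous, and we make no claim that it is close to the optimal one. For comparison, examples of index $5$ are studied in \cite{KSS}, and the value proposed in \cite[Conjecture 5.4]{Gra23} is $6$. Theorem \ref{intro:CY} does not address that conjecture.

\subsection{The Tate--Shafarevich group}

For an elliptic curve $E$ over the function field $K$ of $\PP^m$, we write $\Sha(E/\PP^m)\subset\rH^1(K,E)$ for the group of torsors with no multiple fibers in codimension one (Definition \ref{def:sha}). We deduce Theorem \ref{intro:CY} from the following statement, which has no hypothesis on the canonical class or on the singularities of the discriminant.

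\begin{alphtheorem}\label{intro:sha}
Let $m\ge2$ and $D\ge12$. Let $E$ be an elliptic curve $y^2=x^3+ax+b$, where $a,b\in\CC[z_1,\dots,z_m]$ and $a^3,b^2$ have degree at most $D$. Assume that a smooth projective model $J$ of the total space satisfies $\rH^0(J,\Omega^2_J)=0$. Then
\[
|\Sha(E/\PP^m)|\le 2^{200D^6}.
\]
\end{alphtheorem}

This also bounds the index of Calabi--Yau manifolds of any dimension with a genus one fibration over a projective space, and the torsion in $\rH^3(X,\Z)$ for elliptic Calabi--Yau threefolds with a rational section over a rational base (Corollaries \ref{cor:higher} and \ref{cor:Br}).

The proofs of the two theorems consist of three steps.
\begin{enumerate}
\item \emph{Restriction to a line.} Let $\Lambda$ be the local system of period lattices, and let $H$ be its first cohomology on a general line with the discriminant removed. Since $J$ has no two-forms, the parabolic classes in $H\otimes\Q$ that are invariant as the line moves come from $E(K)$. It follows that $\Sha$ is bounded by the torsion in the cokernel of one homomorphism of finitely generated groups (Proposition \ref{prop:reduction}).
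\item \emph{The size of the monodromy.} We present $H$ by parallel rays issuing from the punctures, and measure coefficients in reduced bases of the period lattices. As the line moves along a segment, this presentation changes a bounded number of times, each time by a bounded amount (Proposition \ref{prop:monodromy}). These bounds do not involve the coefficients of $a$ and $b$.
\item \emph{Isolated multiple fibers.} A Calabi--Yau threefold need not define a class in $\Sha$, because multiple fibers can occur over singular points of $S$. We show that an explicit multiple of its class does (Proposition \ref{prop:multiple}).
\end{enumerate}

\subsection{Comparison to other works}

\subsubsection*{Boundedness}
The closest earlier result is that of Gross \cite{Gr94}. Filipazzi, Hacon and Svaldi \cite{FHS} strengthened birational boundedness to boundedness, and multisections of bounded degree for klt Calabi--Yau threefolds appear in \cite{Xu}. None of these arguments produces a numerical bound for the index. The reduction to a Weierstrass equation over $\PP^2$ or over $\FF_e$ with $e\le12$ goes back to Grassi \cite{Gra91} and Gross \cite{Gr94}, and isolated multiple fibers are analyzed in \cite{DG,Gr97}. We reprove what we need from these works in order to keep track of the constants.

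\subsubsection*{Torsion in cohomology}
Bounding torsion by Hadamard's inequality (Lemma \ref{lem:hadamard}) is a standard device, credited to Gabber in \cite{So}. Following the roots of a polynomial in a pencil of lines is the classical method of Zariski and van Kampen. The group that we bound is, up to its divisible part, a group of invariant torsion classes of a variation of Hodge structure of weight two. In weight one such classes are torsion points of abelian varieties over function fields, for which Looper and Yap \cite{LY} have proved uniform bounds.

\subsection{Organization of the paper}
In \S\ref{sec:prelim} we express unramified torsors in terms of $\Lambda$ and estimate parallel transport in $\Lambda$. Theorem \ref{intro:sha} is proved in \S\ref{sec:pencil}, and Theorem \ref{intro:CY} in \S\ref{sec:CY}.

\subsection*{Notation and conventions}
All varieties are complex, and cohomology of local systems is taken in the analytic topology. A genus one fibration is a surjective morphism of normal projective varieties whose generic fiber is a smooth geometrically connected curve of genus one. A meridian of a prime divisor is a small loop around it at a general point. The length of an integer vector is the sum of the absolute values of its entries.

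\section{Preliminaries}\label{sec:prelim}

In this section we recall how torsors are described by the period lattice. We then prove the two elementary estimates used later, Lemma \ref{lem:transport} and Lemma \ref{lem:hadamard}.

\subsection{Torsors and the period lattice}\label{sec:torsors}

Let $E$ be an elliptic curve over the function field $K$ of a smooth variety $B$. For a divisorial valuation $v$ of $K$, let $K_v$ be the fraction field of the strict henselization of its valuation ring.

\begin{definition}\label{def:sha}
A class $\alpha\in\rH^1(K,E)$ is \emph{unramified at $v$} if it vanishes in $\rH^1(K_v,E)$. The group $\Sha(E/B)$ consists of the classes that are unramified at all prime divisors of $B$.
\end{definition}

By Kodaira's classification, $\alpha$ is unramified at $v$ if and only if the minimal regular model of the torsor has no multiple fiber at $v$. A multiple fiber can only occur if $E$ has reduction of type $I_k$, $k\ge0$.

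Let $U\subset B$ be a dense open set over which $E$ extends to a smooth family $\mathcal E$ of elliptic curves. Let $\Lambda$ be the local system with fibers $\Lambda_z=\rH_1(\mathcal E_z,\Z)$. The sequence of analytic sheaves
\[
0\to\Lambda\to\Lie(\mathcal E)\to\mathcal E\to0
\]
identifies $\mathcal E_{\tors}$ with $\Lambda\otimes\Q/\Z$. Rational sections of $\mathcal E$ are regular on $U$, so the sequence also gives a map
\[
\partial\colon E(K)\to\rH^1(U,\Lambda).
\]
The image of $\partial(P)/k$ in $\rH^1(U,\Lambda\otimes\Q/\Z)$ is, up to sign, the Kummer class of $P\otimes\frac1k$. In particular, it vanishes in $\rH^1(K,E)$.

\begin{lemma}\label{lem:lift}
Every $\alpha\in\rH^1(K,E)$ is the image of a class $\beta\in\rH^1(V,\Lambda\otimes\Q/\Z)$ for some dense Zariski open $V\subset U$. The class $\alpha$ is unramified at $v$ if and only if $\beta$ restricts to zero on a meridian of $v$. If $\alpha$ is unramified at all prime divisors of $U$, then $\beta$ extends to $U$.
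\end{lemma}

\begin{proof}
The Kummer sequence
\[
0\to E(K)\otimes\Q/\Z\to\rH^1(K,E_{\tors})\to\rH^1(K,E)\to0
\]
and the comparison of \'etale and singular cohomology give the first claim. The points of $E(K_v)$ that specialize to the identity component of the N\'eron model form a divisible subgroup of finite index. Hence $E(K_v)\otimes\Q/\Z=0$ and $\rH^1(K_v,E_{\tors})\simeq\rH^1(K_v,E)$. The Galois group of $K_v$ is the completion of the cyclic group generated by a meridian, which proves the second claim. The third follows because the kernel of $\pi_1(V)\to\pi_1(U)$ is normally generated by meridians.
\end{proof}

\subsection{Parallel transport in reduced bases}

Assume now that $E$ and $D$ are as in Theorem \ref{intro:sha}, and that $U\subset\CC^m$ is the complement of $4a^3+27b^2=0$. We put
\[
\kappa=2^{2D+2}.
\]
An oriented basis of $\Lambda_z$ is \emph{reduced} if its period ratio lies in the closed standard fundamental domain $\mathfrak F$ of $\mathrm{SL}_2(\Z)$. Two reduced bases differ by a matrix with entries in $\{0,\pm1\}$. For $e\in\Lambda_z$, let $|e|_z$ be the largest length of the coordinate vector of $e$ in a reduced basis.

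The translates of $\mathfrak F$ form a locally finite closed cover of the upper half plane. So, if $z'$ is close enough to $z$, a flat basis that is reduced at $z'$ is also reduced at $z$. For a flat section $e$ near $z$ this gives
\begin{equation}\label{eq:limit}
|e|_z\le2|e|_{z'}.
\end{equation}

\begin{lemma}\label{lem:transport}
Let $e$ be a flat section of $\Lambda$ along a straight segment in $U$ from $z$ to $z'$. Then $|e|_{z'}\le\frac\kappa2|e|_z$.
\end{lemma}

\begin{proof}
Along the segment, the $j$-invariant is a quotient of two polynomials of degree at most $D$ in a real parameter. Let $\tau$ be the period ratio of a flat basis. If $\operatorname{Im}j$ is not identically zero, it has at most $2D$ zeros, and between them $\tau$ stays in one translate of $\mathfrak F$. If $j$ is real and nonconstant, it equals $0$ or $1728$ at no more than $2D$ points. Between these, $\tau$ stays in one edge of the graph $j^{-1}(\R)$, and hence again in one translate of $\mathfrak F$. If $j$ is constant, so is $\tau$.

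In each case the segment is a union of at most $2D+1$ closed intervals, each carrying a flat basis that is reduced at all of its points. We change basis at most $2D$ times along the way and once more at $z'$. Each change at most doubles the length.
\end{proof}

\subsection{Torsion in a cokernel}

For a homomorphism $\Psi\colon A\to A'$ of finitely generated abelian groups, we define
\[
\Pi(\Psi)=\Coker\bigl(\Ker(\Psi\otimes\Q)\to\Ker(\Psi\otimes\Q/\Z)\bigr).
\]

\begin{lemma}\label{lem:hadamard}
If $\Coker(\Psi)$ is presented by an integer matrix whose columns have lengths $l_1,\dots,l_k$, then
\[
|\Pi(\Psi)|\le\prod_i\max(1,l_i).
\]
\end{lemma}

\begin{proof}
Let $\overline\Psi$ be the induced map of torsion-free quotients. The Smith normal form shows that $\Pi(\Psi)=\Pi(\overline\Psi)$ is isomorphic to $\Coker(\overline\Psi)_{\tors}$. Since $\Coker(\overline\Psi)$ is the quotient of $\Coker(\Psi)$ by a finite subgroup, this is a quotient of $\Coker(\Psi)_{\tors}$. If the matrix has rank $r$, the order of the last group is the greatest common divisor of its $r\times r$ minors. We conclude by Hadamard's inequality.
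\end{proof}

\section{The period lattice on a pencil of lines}\label{sec:pencil}

In this section we prove Theorem \ref{intro:sha}. Proposition \ref{prop:reduction} reduces it to a question about monodromy, and Proposition \ref{prop:monodromy} provides the estimate.

\subsection{Restriction to a line}

Let $\delta$ be the squarefree part of $4a^3+27b^2$, let $n\le D$ be its degree, and let $U=\{\delta\ne0\}\subset\CC^m$. If $n=0$, then $U$ is simply connected and $\Sha(E/\PP^m)=0$ by Lemma \ref{lem:lift}. So we assume that $n\ge1$.

Choose general linear coordinates $(s,t)\in\CC\times\CC^{m-1}$. After scaling, $\delta$ is monic of degree $n$ in $s$. Let $T\subset\CC^{m-1}$ be the set of $t$ for which $\delta(\cdot,t)$ has distinct roots $p_1,\dots,p_n$. Its complement is defined by a polynomial of degree at most $n(n-1)$. The punctured lines
\[
U_t=\CC\setminus\{p_1,\dots,p_n\},\qquad t\in T,
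\]
form a topologically locally trivial family, so the groups $H_t=\rH^1(U_t,\Lambda)$ form a local system on $T$.

Fix a general line $\ell\subset\CC^{m-1}$ and a general point $t_0\in\ell$, and write $H=H_{t_0}$. By Zariski's theorem \cite{HL}, the maps
\[
\pi_1(U_{t_0})\to\pi_1(U),\qquad\pi_1(\ell\cap T)\to\pi_1(T)
\]
are surjective. The set $\ell\setminus T$ consists of $g<D^2$ points, no two of which lie on a real line through $t_0$. Hence $\pi_1(T,t_0)$ is generated by thin triangles $\gamma_1,\dots,\gamma_g\subset\ell\cap T$ with a vertex at $t_0$, each enclosing one of these points.

Let $C_1,\dots,C_n,C_\infty\subset U_{t_0}$ be simple loops around the punctures and around infinity. Consider the homomorphism
\begin{equation}\label{eq:Psi}
\Psi\colon H\to H^{\oplus g}\oplus\bigoplus_{i=1,\dots,n,\infty}\rH^1(C_i,\Lambda),\qquad
x\mapsto\bigl((\gamma_kx-x)_k,\ (x|_{C_i})_i\bigr).
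\end{equation}

\begin{lemma}\label{lem:invariants}
Every element of $\Ker(\Psi\otimes\Q)$ is the restriction of $\partial(P)$ for some $P\in E(K)\otimes\Q$.
\end{lemma}

\begin{proof}
Choose the model $J$ so that $(s,t)$ defines a morphism $J\to\PP^1\times\PP^{m-1}$. Over a dense Zariski open $T'\subset T$, the fibers $J_t$ form a smooth family of elliptic surfaces $\pi_t\colon J_t\to\PP^1$ with a section.

An element $x\in\Ker(\Psi\otimes\Q)$ extends to a flat section $x_t\in H_t\otimes\Q$ over $T$. Its values lie in the parabolic cohomology $\rH^1(\PP^1,\iota_*\Lambda_\Q)$, where $\iota\colon U_t\to\PP^1$ is the inclusion. We have $\iota_*\Lambda_\Q\simeq\mathrm R^1\pi_{t*}\Q$. By the Leray spectral sequence, the parabolic cohomology is a quotient of the space of classes in $\rH^2(J_t,\Q)$ that vanish on all fibers of $\pi_t$. After shrinking $T'$, these spaces form local systems.

The monodromy on $\rH^2(J_t,\Q)$ is semisimple \cite[4.2.6]{De}, so $x$ lifts to an invariant class that vanishes on the fibers of $\pi_t$. By the global invariant cycle theorem \cite[4.1.1]{De}, this lift is the restriction of a class in $\rH^2(J,\Q)$. As $\rH^{2,0}(J)=0$, the latter is the class of a $\Q$-divisor, which has degree zero on the generic fiber $E$.

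Up to $\Q$-linear equivalence and vertical divisors, this divisor is a rational multiple of $(P_0)-(O)$ with $P_0\in E(K)$. The Leray component of $(P_0)-(O)$ in $\rH^1(U,\Lambda)$ is $\pm\partial(P_0)$. Thus, for some $P\in E(K)\otimes\Q$ and general $t$, the classes $x_t$ and $\partial(P)$ agree on a dense Zariski open subset of $U_t$. Restriction to such a subset is injective on $\rH^1$, and both classes are flat in $t$. Hence they agree on $U_{t_0}$.
\end{proof}

\begin{proposition}\label{prop:reduction}
The group $\Sha(E/\PP^m)$ is a quotient of a subgroup of $\Pi(\Psi)$.
\end{proposition}

\begin{proof}
Let $\Sel\subset\rH^1(U,\Lambda\otimes\Q/\Z)$ be the subgroup of classes that vanish on the meridians of all components of $\PP^m\setminus U$. By Lemma \ref{lem:lift} it surjects onto $\Sha(E/\PP^m)$. Since $\pi_1(U_{t_0})\to\pi_1(U)$ is surjective, the restriction map
\begin{equation}\label{eq:res}
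\rH^1(U,\Lambda\otimes\Q/\Z)\to\rH^1(U_{t_0},\Lambda\otimes\Q/\Z)=H\otimes\Q/\Z
\end{equation}
is injective. The equality in \eqref{eq:res} holds because $U_{t_0}$ has the homotopy type of a graph, and the same equality holds for each $C_i$.

Classes restricted from $U$ are invariant under $\pi_1(T)$, and the loops $C_i$ are meridians. Therefore \eqref{eq:res} sends $\Sel$ into $\Ker(\Psi\otimes\Q/\Z)$, and we obtain a map $\Sel\to\Pi(\Psi)$. Suppose that $\beta$ lies in its kernel. By Lemma \ref{lem:invariants} and the injectivity of \eqref{eq:res}, $\beta$ is the reduction of $\partial(P)$ for some $P\in E(K)\otimes\Q$. Hence $\beta$ maps to zero in $\Sha(E/\PP^m)$.
\end{proof}

\subsection{Presentations by rays}

We call a direction $\theta\in\CC$, $|\theta|=1$, \emph{admissible} at $t\in T$ if no difference $p_i-p_k$ with $i\ne k$ is a real multiple of $\theta$. In this case the rays
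\[
\rho_i=p_i+\R_{>0}\theta
\]
are disjoint and closed in $U_t$, and their complement $\Omega$ is an open $2$-cell. Poincar\'e duality identifies $H_t$ with the Borel--Moore homology group $\rH_1^{\mathrm{BM}}(U_t,\Lambda)$, so that
\begin{equation}\label{eq:presentation}
H_t=\Coker\Bigl(\Gamma(\Omega,\Lambda)\to\bigoplus_{i=1}^n\Gamma(\rho_i,\Lambda)\Bigr),\qquad
e\mapsto\sum_i\rho_i\otimes(e^+-e^-).
\end{equation}
Here $e^\pm$ denote the limits of $e$ from the two sides of $\rho_i$.

For a flat section $e$ along a ray, let $\|e\|$ be the supremum of $|e|_z$ over the ray. It is finite by Lemma \ref{lem:transport}. For $x\in H_t$ we define
\[
\|x\|_{t,\theta}=\min\Bigl\{\sum_i\|e_i\|\ :\ x=\sum_i\rho_i\otimes e_i\Bigr\}.
\]

\begin{lemma}\label{lem:turn}
Let $\theta$ and $\theta'\ne\pm\theta$ be admissible at $t$. Then $\|x\|_{t,\theta}\le2D\kappa\,\|x\|_{t,\theta'}$ for all $x\in H_t$.
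\end{lemma}

\begin{proof}
It suffices to consider $x=\rho_i'\otimes e$, where $\rho_i'=p_i+\R_{>0}\theta'$. Let
\[
\Sigma=p_i+\R_{>0}\theta+\R_{>0}\theta'
\]
be the open sector between $\rho_i$ and $\rho_i'$. If $p_k\in\Sigma$, then $\rho_k\subset\Sigma$. Remove all these punctures and rays from $\Sigma$.

The remaining region is simply connected, so $e$ extends to it. Each of its points is joined to $\rho_i'$, inside the region, by one segment parallel to $\theta$. By Lemma \ref{lem:transport} we have $|e|_z\le\frac\kappa2\|e\|$ throughout the region. By \eqref{eq:limit}, the boundary values of $e$ have norm at most $\kappa\|e\|$.

The boundary of this region, with coefficient $e$, is zero in $H_t$. This expresses $x$ as a sum of one term supported on $\rho_i$ and two terms supported on each $\rho_k\subset\Sigma$. There are fewer than $2D$ terms in total.
\end{proof}

\begin{lemma}\label{lem:move}
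Let $I\subset T$ be a segment from $t$ to $t'$, and assume that $\theta$ is admissible at every point of $I$. If $x'\in H_{t'}$ is the parallel transport of $x\in H_t$, then $\|x'\|_{t',\theta}\le\kappa^2\|x\|_{t,\theta}$.
\end{lemma}

\begin{proof}
The rays move continuously and never meet a puncture. Hence $\rho_i(t)\otimes e$ is transported to $\rho_i(t')\otimes e'$, where $e'$ is the flat continuation of $e$ along the moving ray.

For large $R$, the convex set $\{\operatorname{Re}(s\bar\theta)>R\}\times I$ is contained in $U$ and contains the far end of the moving ray. So the value of $e'$ at one point of $\rho_i(t')$ is obtained from a value of $e$ by transport along a single segment. A second segment reaches any other point of $\rho_i(t')$. We apply Lemma \ref{lem:transport} twice.
\end{proof}

\begin{lemma}\label{lem:walls}
Let $I\subset T$ be a segment, and assume that $\theta$ is admissible at both of its endpoints. Then $\theta$ fails to be admissible at no more than $2D^4$ points of $I$.
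\end{lemma}

\begin{proof}
Parametrize $I$ by an affine function $t(u)$, $u\in[0,1]$. For $i\ne k$, the function $\operatorname{Im}((p_i-p_k)\bar\theta)$ is real analytic on $[0,1]$ and nonzero at the endpoints. So there are only finitely many bad values of $u$.

The coefficient of $s^{n-k}$ in $\delta$ has degree at most $k$ in $t$. It follows that
\[
Q(w,t)=\prod_{i\ne k}(w-p_i+p_k)
\]
is a polynomial of total degree at most $n(n-1)<D^2$. A value $u$ is bad if and only if $Q(r\theta,t(u))=0$ for some $r\in\R$. Since there are finitely many bad values, each such pair $(r,u)$ is an isolated point of the subset of $\R^2$ defined by the real and imaginary parts of this equation. By Milnor's theorem \cite[Theorem 2]{Mi}, a subset of $\R^2$ defined by equations of degree at most $d$ has at most $d(2d-1)$ connected components. We take $d=D^2$.
\end{proof}

\begin{proposition}\label{prop:monodromy}
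Let $\theta$ be admissible at all vertices of $\gamma_1,\dots,\gamma_g$. Then
\[
\|\gamma_kx\|_{t_0,\theta}\le2^{85D^5}\|x\|_{t_0,\theta}
\]
for all $k$ and all $x\in H$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:walls}, the triangle $\gamma_k$ contains at most $6D^4$ points at which $\theta$ is not admissible. To pass such a point, choose a direction $\theta'\ne\pm\theta$ that is admissible on a small interval around it. We move to the start of this interval, turn the rays to $\theta'$, move across the interval, and turn them back. By Lemmas \ref{lem:turn} and \ref{lem:move}, this multiplies the norm by at most $4D^2\kappa^6$.

Three further moves, one to the end of each side, cost a factor $\kappa^6$. The total factor is therefore at most $(4D^2\kappa^6)^{6D^4+1}$. For $D\ge12$ we have $4D^2\kappa^6\le2^{14D}$ and $14D(6D^4+1)\le85D^5$.
\end{proof}

\subsection{The order of the Tate--Shafarevich group}

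\begin{proof}[Proof of Theorem \ref{intro:sha}]
By Proposition \ref{prop:reduction} and Lemma \ref{lem:hadamard}, it is enough to give a presentation of $\Coker(\Psi)$ and to estimate its columns.

Fix $\theta$ as in Proposition \ref{prop:monodromy}. Take $C_\infty$ to be a large square with two sides parallel to $\theta$. Choose a point $z_0$ on the side opposite to the one crossed by the rays. Let $e_1,e_2$ be a basis of $\Gamma(\Omega,\Lambda)$ that is reduced at $z_0$, so that $|e_h|_{z_0}\le2$ for $h=1,2$.

Every point of $\Omega$ is joined to $z_0$ inside $\Omega$ by a segment perpendicular to $\theta$ followed by a segment parallel to $\theta$. By Lemma \ref{lem:transport} and \eqref{eq:limit}, we have $\|e_h^\pm\|\le\kappa^2$ on each ray. We use the $2n$ generators
\[
x_{ih}=\rho_i\otimes e_h^+\in H,\qquad\|x_{ih}\|_{t_0,\theta}\le\kappa^2.
\]
At a point of $\rho_i$, the matrix of $(e_1^+,e_2^+)$ in a reduced basis has determinant one and entries of absolute value at most $\kappa^2$. The same holds for its inverse. Consequently, every $x\in H$ is a combination of the $x_{ih}$ whose coefficient vector has length at most $2\kappa^2\|x\|_{t_0,\theta}$.

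We now list the relations in the target of \eqref{eq:Psi}.
\begin{enumerate}
\item Each copy of $H$ has the two relations given by \eqref{eq:presentation}. Their lengths are at most $D(1+2\kappa^4)$.
\item For $1\le i\le n$, the group $\rH^1(C_i,\Lambda)$ is the group of coinvariants of the local monodromy. It is generated by $e_1^+,e_2^+$, with the two relations $e_h^+-e_h^-$ of length at most $1+2\kappa^4$. The class $x_{ih}$ restricts to $e_h^+$, up to sign, and $x_{kh}$ restricts to zero for $k\ne i$.
\item The group $\rH^1(C_\infty,\Lambda)$ is generated by $e_1,e_2\in\Lambda_{z_0}$, with two relations given by transport around the square. The restriction of $x_{ih}$ is obtained by transporting $e_h^+$ along the square to $z_0$. Each of these paths consists of at most five segments, so all the resulting vectors have length at most $\kappa^7$.
\end{enumerate}
This gives $2g+2n+2\le3D^2$ columns, each of length at most $\kappa^7\le2^{16D}$.

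To present $\Coker(\Psi)$, we add the $2n\le2D$ columns $\Psi(x_{ih})$. By Proposition \ref{prop:monodromy}, each of them can be chosen of length at most
\[
D^2\bigl(2\kappa^4\cdot2^{85D^5}+1\bigr)+1+\kappa^7\le2^{86D^5}.
\]
Lemma \ref{lem:hadamard} now gives $|\Pi(\Psi)|\le2^{48D^3+172D^6}\le2^{200D^6}$.
\end{proof}

\section{Calabi--Yau varieties}\label{sec:CY}

In this section we use the volume form to put the Jacobian of a Calabi--Yau variety in the form required by Theorem \ref{intro:sha}. The main results are Proposition \ref{prop:multiple}, which controls the multiple fibers, and Theorem \ref{thm:CY}.

\subsection{The Weierstrass equation}

Let $X$ be a projective variety with canonical singularities and $K_X\sim0$. Let $\sigma$ be a generator of $\omega_X$; it is holomorphic on every smooth model of $X$. Let $f\colon X\to S$ be a genus one fibration and put $K=\CC(S)$. The generic fiber defines a class $\alpha\in\rH^1(K,E)$, where $E\colon y^2=x^3+ax+b$ is its Jacobian.

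We identify the regular differentials on $E$ with those on the torsor, and write $\sigma=\frac{dx}y\wedge\eta$ for a rational top form $\eta$ on $S$. Then
\[
\ba=a\,\eta^{-4},\qquad\bb=b\,\eta^{-6}
\]
are rational sections of $-4K_B$ and $-6K_B$ on every smooth model $B$ of $S$. They do not depend on the choice of the Weierstrass equation. For a divisorial valuation $v$, realized as a divisor on such a model, we put
\[
c(v)=\min\bigl(3v(\ba),2v(\bb)\bigr).
\]

\begin{lemma}\label{lem:volume}
We have $c(v)\le10$ for every $v$, and $c(v)\le0$ if $\alpha$ is ramified at $v$. If $v$ is a prime divisor of $S$, then $c(v)\ge0$ and $\alpha$ is unramified at $v$.
\end{lemma}

\begin{proof}
Choose the Weierstrass equation minimal at $v$. Then $c_0=\min(3v(a),2v(b))$ satisfies $0\le c_0\le10$, and $c_0=0$ for reduction of type $I_k$. We have
\[
c(v)=c_0-12v(\eta).
\]
Let $\mu F$ be the special fiber of the minimal regular model of the torsor over the valuation ring of $v$, where $\mu$ is its multiplicity. By Kodaira's canonical bundle formula \cite[V.12]{BHPV}, the divisor of $\sigma$ on this model is
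\[
\bigl(\mu\,v(\eta)+\mu-1\bigr)F.
\]
This divisor is effective, so $v(\eta)\ge0$. The first sentence follows.

If $v$ is a prime divisor of $S$, it is dominated by a prime divisor of $X$, along which $\sigma$ has order zero. That divisor has its center in $F$, so the coefficient of $F$ above must vanish. Hence $\mu=1$ and $v(\eta)=0$.
\end{proof}

Recall that the index of a genus one curve divides the square of the order of its class \cite{LT}.

\begin{corollary}\label{cor:higher}
Let $X$ be a smooth projective variety of dimension $d\ge3$ with $K_X\sim0$ and $\rH^2(X,\OO_X)=0$. Then every genus one fibration $X\to\PP^{d-1}$ has index at most $2^{400(12d)^6}$.
\end{corollary}

\begin{proof}
By Lemma \ref{lem:volume}, the sections $\ba$ and $\bb$ are regular on $\PP^{d-1}$, and $\alpha\in\Sha(E/\PP^{d-1})$. So $E$ has an equation as in Theorem \ref{intro:sha} with $D=12d$. Multiplication by the order of $\alpha$ gives a dominant rational map $X\dashrightarrow J$, and therefore $\rH^0(J,\Omega_J^2)=0$. The claim follows from Theorem \ref{intro:sha}.
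\end{proof}

\subsection{The base surface}

From now on $X$ is as in Theorem \ref{intro:CY}. Canonical singularities are rational, so by Serre duality a resolution of $X$ has no holomorphic one-forms or two-forms. The same then holds for $J$ and for the minimal resolution $S'\to S$, since both are dominated by $X$.

Fix a general linear combination of $\ba^3$ and $\bb^2$. For a smooth model $B$ of $S$, let $\Theta_B\sim-12K_B$ be its divisor. The pairs $(B,\frac1{12}\Theta_B)$ are crepant to one another.

\begin{lemma}\label{lem:base}
The sections $\ba$ and $\bb$ are regular on $S'$, and one of the following holds.
\begin{enumerate}
\item The surface $S'$ is an Enriques surface, and $E$ has good reduction everywhere on $S'$.
\item There is a birational morphism $S'\to B$, where $B=\PP^2$ or $B=\FF_e$ with $e\le12$. On a standard chart $\CC^2\subset B$, the curve $E$ has an equation as in Theorem \ref{intro:sha} with $D=168$.
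\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma \ref{lem:volume}, the part of $\Theta_{S'}$ that is not exceptional over $S$ is effective. For each exceptional curve $C$ we have $\Theta_{S'}\cdot C=-12K_{S'}\cdot C\le0$, because the resolution is minimal. The negativity lemma shows that $\Theta_{S'}$ is effective. Hence $\ba$ and $\bb$ are regular.

If $\Theta_{S'}=0$, then $K_{S'}$ is numerically trivial and $p_g=q=0$, so $S'$ is an Enriques surface. The nonzero section $4\ba^3+27\bb^2$ then has no zeros.

Otherwise all plurigenera of $S'$ vanish, and $S'$ is rational by Castelnuovo's criterion. It maps onto $B=\PP^2$ or $B=\FF_e$, and $\ba,\bb$ are regular on $B$. Suppose that $B=\FF_e$ with $e>0$, and let $C_0$ be the negative section. It has coefficient at most $10$ in $\Theta_B$. Therefore
\[
12(2-e)=\Theta_B\cdot C_0\ge-10e,
\]
which gives $e\le12$.

A standard chart of $\FF_e$ is the complement of $C_0$ and one fiber. Let $t$ be a coordinate on the base of the ruling and $s$ a coordinate on its fibers. Sections of $-12K_B$ are the polynomials $\sum_{i\le24}c_i(t)s^i$ with $\deg c_i\le12(e+2)-ie$. Their total degree is at most $168$. For $\PP^2$ it is at most $36$.
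\end{proof}

\begin{lemma}\label{lem:picard}
We have $\rho(S')\le10^7$.
\end{lemma}

\begin{proof}
We may assume that case (2) of Lemma \ref{lem:base} holds. Take a log resolution of the pencil spanned by $\ba^3$ and $\bb^2$. On it, $\Theta$ has simple normal crossing support, and its coefficients are at most $10$ by Lemma \ref{lem:volume} and Bertini's theorem. So all log discrepancies of $(B,\frac1{12}\Theta_B)$ are positive, and thus at least $1/12$.

The curves contracted by $S'\to B$ have log discrepancy at most one, because $\Theta_{S'}$ is effective. We count them using the compactification $\PP^2$ of the standard chart. All of them are exceptional over $\PP^2$, except possibly one, which is the line at infinity. The divisor $\Theta_{\PP^2}$ is supported on a reduced curve of degree $d\le169$.

Blow up singular points of the strict transform of this curve until it is smooth. Their multiplicities $m_i\ge2$ satisfy $\sum m_i(m_i-1)\le d(d-1)$. So there are at most $d^2/2$ of them, and the smooth strict transform meets the reduced exceptional divisor with total multiplicity at most $\sum m_i\le d^2$. At most $d^2$ further blow-ups give a simple normal crossing divisor. This divisor has at most $2d^2$ exceptional components and at most $3d^2$ nodes.

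Any other exceptional valuation of log discrepancy at most one is monomial at a node. Indeed, a valuation centered at a point lying on at most one component has log discrepancy greater than one, and this observation can be applied again after blowing up nodes. The weights $p,q\ge1$ of such a monomial valuation satisfy $p+q\le12$, which leaves at most $66$ possibilities for each node. Altogether,
\[
\rho(S')\le2+1+2d^2+198d^2<10^7.\qedhere
\]
\end{proof}

\subsection{Multiple fibers and the index}

\begin{proposition}\label{prop:multiple}
Let $M=(10^8)!$. Then $M\alpha\in\Sha(E/S')$.
\end{proposition}

\begin{proof}
Let $C\subset S'$ be a curve at which $\alpha$ is ramified. By Lemma \ref{lem:volume}, it is exceptional over a point of $S$ and is not a component of the effective divisor $\Theta_{S'}$.

For any exceptional curve $C'$ that is not a component of $\Theta_{S'}$, we have
\[
0\le\Theta_{S'}\cdot C'=-12K_{S'}\cdot C'\le0.
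\]
So $C'$ is a $(-2)$-curve disjoint from $\Theta_{S'}$, and the same argument applies to the exceptional curves that meet it. It follows that the exceptional fiber $Z$ containing $C$ is an ADE configuration disjoint from $\Theta_{S'}$. By Lemma \ref{lem:picard}, the local fundamental group $G$ of the corresponding rational double point has order
\[
|G|\le\max\bigl(120,4\rho(S')\bigr)\le10^8.
\]

Let $N$ be a small regular neighborhood of $Z$. Then $N$ is simply connected and $\pi_1(N\setminus Z)=G$. The sections $\ba$ and $\bb$ have no common zero on $N$. Hence $E$ has reduction of type $I_k$ along every curve in $N$. Moreover, the quotients of $\ba^3$ and $\bb^2$ by the equation of $\Theta_{S'}$ are holomorphic near $Z$, so $j$ is a holomorphic map $N\to\PP^1$ that is constant on $Z$.

Choose $V$ and $\beta$ as in Lemma \ref{lem:lift}. We define a local subsystem $\Lambda_0\subset\Lambda$ on $N\cap V$ as follows. If $j(Z)\ne\infty$, then $E$ has good reduction on $N$, and we put $\Lambda_0=0$. If $j(Z)=\infty$, then $|j|$ is large on $N$, and we let $\Lambda_0$ be generated by the shortest period.

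In both cases all meridians act trivially on $\Lambda/\Lambda_0$. As $N$ is simply connected, this local system is constant. The image of $\beta$ is therefore a homomorphism
\[
\bar\beta\colon\pi_1(N\cap V)\to(\Lambda/\Lambda_0)\otimes\Q/\Z.
\]
By Lemmas \ref{lem:lift} and \ref{lem:volume}, it vanishes on the meridians of all curves not contained in $Z$. So it factors through $G$, and $M\bar\beta=0$.

Finally, let $A$ be the monodromy around $C$. It is the identity in the first case and a nontrivial transvection in the second. In both cases $(A-1)\Lambda$ has finite index in $\Lambda_0$. The first cohomology of a meridian of $C$ with coefficients in $\Lambda\otimes\Q/\Z$ is thus $(\Lambda/\Lambda_0)\otimes\Q/\Z$, and the restriction of $\beta$ is the value of $\bar\beta$ on this meridian. Hence $M\alpha$ is unramified at $C$.
\end{proof}

\begin{theorem}\label{thm:CY}
Let $X$ be a projective threefold with canonical singularities such that $K_X\sim0$ and $\rH^1(X,\OO_X)=0$. Then every genus one fibration $f\colon X\to S$ has index less than $2^{10^{16}}$.
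\end{theorem}

\begin{proof}
Suppose first that $S'$ is an Enriques surface. By Proposition \ref{prop:multiple} and Lemma \ref{lem:lift}, the class $M\alpha$ comes from $\rH^1(S',\Lambda\otimes\Q/\Z)$. This group is killed by $|\pi_1(S')|=2$, so $2M\alpha=0$.

Now suppose that case (2) of Lemma \ref{lem:base} holds. We claim that the standard chart can be chosen so that $M\alpha\in\Sha(E/\PP^2)$ for its compactification $\PP^2$. By Proposition \ref{prop:multiple}, we only have to consider the line at infinity, that is, the valuation $v_\infty=-\deg$.

If $B=\PP^2$ or $B=\FF_1$, then $v_\infty$ is a divisor on $B$, and there is nothing to prove. If $B=\FF_0$, its center is the intersection of the two removed rulings. If $B=\FF_e$ with $e\ge2$, its center is the intersection of the removed fiber with the section $s=0$. In these last two cases, we can choose the chart and the coordinate $s$ so that the center is a general point of $B$. Near such a point $E$ has good reduction, and a lift of $M\alpha$ extends by Lemma \ref{lem:lift}. This lift vanishes on a meridian of $v_\infty$, which proves the claim.

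By Theorem \ref{intro:sha}, the order of $\alpha$ is at most $M\cdot2^{200\cdot168^6}$. We have
\[
200\cdot168^6<4.497\cdot10^{15},\qquad\log_2M<3\cdot10^9.
\]
So in all cases the order of $\alpha$ is less than $2^{5\cdot10^{15}}$, and the index is less than its square.
\end{proof}

\begin{corollary}\label{cor:Br}
In Theorem \ref{thm:CY}, assume that $X$ is smooth, that $S$ is rational, and that $f$ has a rational section. Then
\[
|\rH^3(X,\Z)_{\tors}|=|\Br(X)|\le2^{200\cdot168^6}.
\]
\end{corollary}

\begin{proof}
The equality holds because $\rH^2(X,\OO_X)=0$. The section gives a decomposition $\Br(E)=\Br(K)\oplus\rH^1(K,E)$. The first component of a class in $\Br(X)$ is its restriction to the section, which is zero because $S$ is rational.

A regular proper model of $E$ over a strictly henselian discrete valuation ring has trivial Brauer group \cite[\S3]{Gro}. A class in $\Br(X)$ extends to each such model, so its second component is unramified at every $v$. Thus $\Br(X)\subset\Sha(E/\PP^2)$, and we apply Lemma \ref{lem:base} and Theorem \ref{intro:sha}.
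\end{proof}

\end{document}
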